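\documentclass[11pt]{article}
\usepackage{amsfonts,latexsym,amssymb,amsmath}

\newcommand{\qed}{\hphantom{.}\hfill $\Box$\medbreak}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1 \ }}{\qed}
\newcommand{\F}{\mathbb F_q}
\newcommand{\bs}{\boldsymbol}
\newcommand{\rank}{{\rm rank}}
\newcommand{\rs}{{\rm rowspace}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A short proof of the parallel multilevel bounds\\[3pt] for constant dimension codes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip12pt

\noindent {\bf Abstract:} Liu, Chang and Feng [arXiv:1911.01878] gave two constructions for constant dimension codes that merge the parallel construction with the multilevel construction. This paper proves both, for all parameters, from Gabidulin codes and elementary linear algebra. No echelon form, Ferrers diagram or rank distribution is used. The two auxiliary families of their second construction are replaced by a single one, which also improves the bound. Their ratio $0.99926$ for $(4\delta,2\delta,2\delta)_q$ codes with $\delta\geq3$ follows from one estimate and one numerical evaluation.

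\vskip12pt

\noindent {\bf Keywords}: constant dimension code, rank-metric code, Gabidulin code, parallel construction.

\section{Introduction}

The study of constant dimension codes is driven by their use against errors in random network coding \cite{kk}.

Let $q$ be a prime power. The number of $k$-dimensional subspaces of $\F^n$ is denoted by $\gauss{n}{k}$. Two such subspaces have {\em subspace distance}
$$d_S(\mathcal U,\mathcal V)=2(k-\dim(\mathcal U\cap\mathcal V)).$$
A set of $M$ of them with pairwise distances at least $2\delta$ is an $(n,M,2\delta,k)_q$ {\em constant dimension code} (CDC). We omit $M$ when it is not needed. Throughout, $n\geq 2k\geq 2\delta\geq2$ and
$$m=n-k,\qquad N=m(k-\delta+1).$$
We write $[a,b]$ for the set of integers from $a$ to $b$.

\subsection{Lifted maximum rank distance codes and their extensions}

Call a set of matrices of equal size a {\em $\delta$-code} if the difference of any two distinct members has rank at least $\delta$. Our constructions rely on only the following classical result.

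\begin{proposition}[Gabidulin codes \cite{d,g}]\label{gab}
Let $u\geq v\geq1$. There are linear subspaces $\mathcal G_1\supset\mathcal G_2\supset\cdots\supset\mathcal G_v$ of $\F^{u\times v}$ such that $\mathcal G_j$ is a $j$-code of dimension $u(v-j+1)$. By transposition, the same holds in $\F^{v\times u}$.
\end{proposition}

A linear $j$-code of this dimension is a {\em maximum rank distance} (MRD) code, written MRD$[u\times v,j]_q$ or MRD$[v\times u,j]_q$. As $\bs A$ runs over an MRD$[k\times m,\delta]_q$ code, the row spaces of the matrices $(\bs I_k\mid\bs A)$ form an $(n,q^N,2\delta,k)_q$-CDC, called a {\em lifted MRD code} \cite{skk}. Let $\bar A_q(n,2\delta,k)$ be the largest size of an $(n,2\delta,k)_q$-CDC containing a lifted MRD code.

Etzion and Silberstein \cite{es09} enlarged lifted MRD codes by their multilevel construction, and Xu and Chen \cite{xc} did so by their parallel construction. Liu, Chang and Feng \cite{lcf} combined the two methods by means of {\em rank metric codes with given ranks} (GRMCs). A $(k\times m,M,\delta,[0,t])_q$-GRMC is a $\delta$-code of $M$ matrices in $\F^{k\times m}$, each of rank at most $t$. The largest possible $M$ is denoted by $A^R_q(k\times m,\delta,[0,t])$.

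The first construction of \cite{lcf} and the general bound it gives are stated in Section 3.1. The second construction, which is the main object of this paper, reads as follows.

\begin{theorem}{\rm\cite[Construction 3.17]{lcf}}\label{main}
Let $n\geq2k$ and $k\geq2\delta$. Put
\begin{align*}
l_1&=\begin{cases}(k-\delta)\delta+m-\delta,&n\geq k+3\delta,\\ \delta(n-4\delta+2),&n<k+3\delta,\end{cases}\\
l_2&=\max_{1\leq j\leq\delta-1}\min\{(\delta-j+1)(k-\delta),\ (j+1)(m-\delta)\},\\
l_3&=(m-\delta)(k-2\delta+1),
\end{align*}
with $l_2=0$ for $\delta=1$. Every $(k\times m,M,\delta,[0,k-\delta])_q$-GRMC gives rise to an $(n,2\delta,k)_q$-CDC that contains a lifted MRD code and has size
$$q^N+M+q^{\max\{l_1,l_2\}}+q^{l_3}.$$
\end{theorem}

For $n=2k=4\delta$ this is nearly optimal. Let $l=2$ if $\delta=1$ and $l=(\lfloor\delta/2\rfloor+1)\delta$ if $\delta\geq2$, and put
\begin{align*}
L_q(\delta)&=q^{2\delta(\delta+1)}+(q^{2\delta}-1)\gauss{2\delta}{\delta}+q^l+q^\delta+1,\\
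U_q(\delta)&=q^{2\delta(\delta+1)}+(q^{2\delta}+q^\delta)\gauss{2\delta}{\delta}+1.
\end{align*}
The known upper bound is $\bar A_q(4\delta,2\delta,2\delta)\leq U_q(\delta)$ for $\delta\geq2$ \cite[Theorem 1]{h}.

\begin{theorem}{\rm\cite[Corollaries 3.18, 3.19 and Remark 3.20]{lcf}}\label{ratio}
For all $q$ and $\delta$, we have $\bar A_q(4\delta,2\delta,2\delta)\geq L_q(\delta)$. Moreover,
$$\frac{L_q(\delta)}{U_q(\delta)}\geq\frac{4642}{4797}\ \ \mbox{for }\delta\geq2,\qquad
\frac{L_q(\delta)}{U_q(\delta)}\geq\frac{16865174}{16877657}>0.99926\ \ \mbox{for }\delta\geq3.$$
\end{theorem}

The proof of Theorem \ref{main} in \cite{lcf} adds two auxiliary families to the parallel construction. It rests on the multilevel construction and on three theorems about Ferrers diagram rank-metric codes. Theorem \ref{ratio} is derived there from the rank distribution of MRD codes and an appendix on the monotonicity of the ratio in $\delta$.

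The closest later work is due to Cossidente, Kurz, Marino and Pavese \cite[Section 4]{ckmp}. They add direct sums of two subspaces to the parallel construction, and obtain more than $L_q(\delta)$ codewords for $\delta=3$ and for even $\delta$. Such direct sums cannot give Theorem \ref{main} in general. For fixed $\delta$ and $n=2k$ there are only $q^{k^2/2+O(1)}$ of them, while $l_3=k^2-O(k)$. Lao, Chen, Weng and Tan \cite{lcwt} and Hong, Cao and Luo \cite{hcl} (see also \cite{lf}) go further by inserting block matrices assembled from several rank-metric codes.

\subsection{Our contribution}

Section 2 proves two short lemmas, one for distances and one for sizes. Section 3 derives both constructions of \cite{lcf} and Theorem \ref{ratio} from them.

The main simplification is in Construction \ref{second}. We use one auxiliary family, whose generator matrices have two zero corners. Intersecting an MRD code with this zero pattern gives at least $q^{N-\delta k}$ codewords. This one dimension count exceeds $q^{l_3}$, and also $q^{l_1}$ unless $n=4\delta$. A pairing of cosets exceeds $q^{l_2}$. Theorem \ref{main} then reduces to a comparison of exponents.

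The individual tools are known, and we include their proofs. Lemma \ref{dist}(1) is the lifting of \cite{skk}. Lemma \ref{dist}(2) appears in \cite{h2}, where it is proved with pivot vectors. Cutting an MRD code down to a zero pattern goes back to \cite{es09}. The condition \eqref{insert} for adding codewords is that of \cite{ckmp,lcwt}, and block shapes like \eqref{shape} occur in \cite{lcwt,hcl}. The pairing of cosets is taken from \cite[Corollary 4.5]{ckmp}, which builds on \cite{hk}. No claim is made about current record values.

\section{Lifting and shortening}

Let $J\subseteq[1,n]$. For a subspace $\mathcal U$ of $\F^n$, let $r_J(\mathcal U)$ be the dimension of its projection onto the coordinates in $J$. This is the rank of the columns indexed by $J$ in any generator matrix of $\mathcal U$. In particular, if $\dim\mathcal U=k$ and $\delta$ rows of a generator matrix vanish on $J$, then $r_J(\mathcal U)\leq k-\delta$.

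If $|J|=k$ and $\bs D\in\F^{k\times m}$, the {\em $J$-lift} of $\bs D$ is the row space of the $k\times n$ matrix having $\bs I_k$ in the columns $J$ and $\bs D$ in the other columns. Every $J$-lift has $r_J=k$.

\begin{lemma}\label{dist}
\begin{itemize}
\item[$(1)$] If $|J|=k$, the $J$-lifts of a $\delta$-code of size $M$ in $\F^{k\times m}$ form an $(n,M,2\delta,k)_q$-CDC.
\item[$(2)$] For any $J$ and any $k$-dimensional subspaces $\mathcal U,\mathcal V$ of $\F^n$,
$$d_S(\mathcal U,\mathcal V)\geq2(r_J(\mathcal U)-r_J(\mathcal V)).$$
\end{itemize}
\end{lemma}

\begin{proof}
(1) A vector in the $J$-lift of $\bs D$ is determined by its restriction $\bs x$ to $J$. It also lies in the $J$-lift of $\bs D'$ exactly when $\bs x(\bs D-\bs D')=\bs 0$. So the two lifts meet in dimension $k-\rank(\bs D-\bs D')$.

(2) The subspace $\mathcal W=\mathcal U\cap\mathcal V$ has codimension $d_S(\mathcal U,\mathcal V)/2$ in $\mathcal U$. This codimension is at least $r_J(\mathcal U)-r_J(\mathcal W)$, and $r_J(\mathcal W)\leq r_J(\mathcal V)$.
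\end{proof}

\begin{lemma}\label{count}
A subspace of codimension $c$ in $\F^{k\times m}$ contains at least $q^{N-c}$ codewords of any MRD$[k\times m,\delta]_q$ code.
\end{lemma}

\begin{proof}
We impose $c$ linear conditions on a space of dimension $N$.
\end{proof}

This count also supplies the only GRMC that we need.

\begin{corollary}\label{grmc}
$A^R_q(2\delta\times2\delta,\delta,[0,\delta])\geq(q^{2\delta}-1)\gauss{2\delta}{\delta}+1$.
\end{corollary}

\begin{proof}
Fix an MRD$[2\delta\times2\delta,\delta]_q$ code, so that $N=2\delta^2+2\delta$. The matrices that annihilate a given $\delta$-dimensional subspace $\mathcal K$ of $\F^{2\delta}$ form a space of codimension $2\delta^2$. By Lemma \ref{count}, at least $q^{2\delta}-1$ nonzero codewords are among them. Each has rank at least $\delta$, hence has rank exactly $\delta$ and kernel $\mathcal K$. Sum over all $\mathcal K$ and add the zero matrix.
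\end{proof}

\section{Parallel multilevel construction}

\subsection{The first construction}

\begin{construction}{\rm(cf.\ \cite[Construction 3.10]{lcf})}\label{first}
Let $s\geq\delta$. Let $\mathcal C$ be an $(n,M_1,2\delta,k)_q$-CDC with $r_{[1,m]}(\mathcal U)\geq s$ for all $\mathcal U\in\mathcal C$, and let $\mathcal B$ be a $(k\times m,M_2,\delta,[0,s-\delta])_q$-GRMC. Then $\mathcal C\cup\{\rs(\bs B\mid\bs I_k):\bs B\in\mathcal B\}$ is an $(n,M_1+M_2,2\delta,k)_q$-CDC.
\end{construction}

\begin{proof}
The row space of $(\bs B\mid\bs I_k)$ has $r_{[1,m]}=\rank(\bs B)\leq s-\delta$. Apply Lemma \ref{dist}.
\end{proof}

In \cite{lcf}, $\mathcal C$ is assumed to be a multilevel code whose identifying vectors have weight at least $s$ on the first $m$ positions. That weight counts the pivots among the first $m$ columns, so it equals $r_{[1,m]}$. Thus Construction \ref{first} contains their statement, and it can be used in their applications to the codes of Silberstein and Trautmann \cite{st}.

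\begin{theorem}{\rm\cite[Theorem 3.12]{lcf}}\label{long}
Let $n\geq2k+\delta$, $k\geq2\delta$ and $p=\lfloor k/\delta\rfloor$. Then
$$\bar A_q(n,2\delta,k)\geq q^N\frac{1-q^{-p\delta^2}}{1-q^{-\delta^2}}+q^{(m-\delta)(k-\delta+1)}+A^R_q(k\times m,\delta,[0,k-\delta]).$$
\end{theorem}

\begin{proof}
For $0\leq i\leq p$, let $E_i=[k-i\delta+1,k-i\delta+\delta]$ and $J_i=[1,k+\delta]\setminus E_i$. Let $\mathcal C_i$ consist of the $J_i$-lifts of a $\delta$-code whose matrices vanish on $(E_0\cup\cdots\cup E_{i-1})\times E_i$. Here rows are indexed by $J_i$ and columns by its complement. For $i<p$, Lemma \ref{count} gives $|\mathcal C_i|\geq q^{N-i\delta^2}$, and $\mathcal C_0$ is a lifted MRD code. For $i=p$, set the columns $E_p$ to zero and fill the others from an MRD$[k\times(m-\delta),\delta]_q$ code. Since $m-\delta\geq k$, this gives $|\mathcal C_p|=q^{(m-\delta)(k-\delta+1)}$.

Let $h<i$. In the generator matrices of $\mathcal C_i$, the $\delta$ rows indexed by $E_h$ vanish on $J_h=(J_i\setminus E_h)\cup E_i$. Hence $r_{J_h}\leq k-\delta$ on $\mathcal C_i$, while $r_{J_h}=k$ on $\mathcal C_h$. By Lemma \ref{dist}, the $\mathcal C_i$ are disjoint and their union is an $(n,2\delta,k)_q$-CDC. Every $J_i$ lies in $[1,m]$, so Construction \ref{first} applies with $s=k$.
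\end{proof}

\subsection{The second construction}

We first give a stronger bound, with $l_2$ as in Theorem \ref{main}.

\begin{construction}\label{second}
Let $n\geq2k$ and $k\geq2\delta$. Every $(k\times m,M,\delta,[0,k-\delta])_q$-GRMC gives rise to an $(n,2\delta,k)_q$-CDC that contains a lifted MRD code and has size at least $q^N+M+q^z$, where
$$z=\max\{N-\delta k,\ l_2+\delta\}.$$
\end{construction}

\begin{proof}
\underline{Step 1.} Let $\mathcal C_1$ be a lifted MRD code, and let $\mathcal C_2$ consist of the row spaces of $(\bs B\mid\bs I_k)$ with $\bs B$ in the GRMC. We have $r_{[1,k]}=k$ on $\mathcal C_1$, while $r_{[1,k]}\leq k-\delta$ and $r_{[m+1,n]}=k$ on $\mathcal C_2$. By Lemma \ref{dist}, $\mathcal C_1\cup\mathcal C_2\cup\mathcal C_3$ is an $(n,q^N+M+|\mathcal C_3|,2\delta,k)_q$-CDC whenever $\mathcal C_3$ is an $(n,2\delta,k)_q$-CDC whose codewords satisfy
\begin{equation}\label{insert}
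r_{[1,k]}\leq k-\delta\quad\mbox{and}\quad r_{[m+1,n]}\leq k-\delta.
\end{equation}

Let $\mathcal P$ be the space of $k\times m$ matrices
$$\bs D=\begin{pmatrix}\bs D_1&\bs D_3\\ \bs O&\bs D_2\end{pmatrix},\qquad \bs D_1\in\F^{(k-\delta)\times\delta},\quad \bs D_2\in\F^{\delta\times(m-\delta)},$$
in which the upper right $\delta\times(k-\delta)$ corner of $\bs D_3$ is zero. This corner exists because $\delta\leq k-\delta\leq m-\delta$. Lift $\bs D$ to the row space of
\begin{equation}\label{shape}
\begin{pmatrix}\bs I_{k-\delta}&\bs D_1&\bs D_3&\bs O\\ \bs O&\bs O&\bs D_2&\bs I_\delta\end{pmatrix}.
\end{equation}
The last $\delta$ rows vanish on $[1,k]$ and the first $\delta$ rows vanish on $[m+1,n]$, so \eqref{insert} holds. By Lemma \ref{dist}(1), it remains to find a $\delta$-code in $\mathcal P$ of size at least $q^z$.

\underline{Step 2.} The codimension of $\mathcal P$ is $\delta^2+\delta(k-\delta)=\delta k$. By Lemma \ref{count}, $\mathcal P$ contains a $\delta$-code of size at least $q^{N-\delta k}$. This settles $\delta=1$, where $N-\delta k\geq2>l_2+\delta$.

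Let $\delta\geq2$, and let $j$ attain the maximum defining $l_2$. Take Gabidulin codes $\mathcal G_j\supset\mathcal G_\delta$ in $\F^{(k-\delta)\times\delta}$ and $\mathcal H_{\delta-j}\supset\mathcal H_\delta$ in $\F^{\delta\times(m-\delta)}$. Then $\min\{|\mathcal G_j|,|\mathcal H_{\delta-j}|\}=q^{l_2}$ and $|\mathcal G_\delta|,|\mathcal H_\delta|\geq q^\delta$. Pair the cosets of $\mathcal G_\delta$ in $\mathcal G_j$ one-to-one with those of $\mathcal H_\delta$ in $\mathcal H_{\delta-j}$ until one side is exhausted. Take all $\bs D$ with $\bs D_3=\bs O$ and with $\bs D_1,\bs D_2$ in paired cosets. Their number is
$$\min\{|\mathcal G_j||\mathcal H_\delta|,\ |\mathcal H_{\delta-j}||\mathcal G_\delta|\}\geq q^{l_2+\delta}.$$
Two distinct matrices from the same pair of cosets differ by rank at least $\delta$ in one diagonal block. Two matrices from different pairs differ in both diagonal blocks, by total rank at least $j+(\delta-j)$. So these matrices form a $\delta$-code in $\mathcal P$.
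\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Surplus codewords outside the lifted MRD code may be discarded, so a lower bound on the size is enough. Put $\lambda=\delta(n-4\delta+2)$. Then $l_1\leq\lambda$, since $\lambda-l_1$ equals $(\delta-1)(m-3\delta)$ if $m\geq3\delta$ and $0$ otherwise. Direct expansion gives
$$N-\delta k=l_3+\delta(m-2\delta+1)=\lambda+(m-2\delta)(k-2\delta+1).$$
As $m\geq k\geq2\delta$, we get $z>l_3$, and also $z>l_1$ unless $m=k=2\delta$. If $m=k=2\delta$ and $\delta\geq2$, then $l_1=2\delta\leq(\lfloor\delta/2\rfloor+1)\delta=l_2$. Finally, $z>l_2$ always holds. Hence, unless $(n,k,\delta)=(4,2,1)$,
$$q^{\max\{l_1,l_2\}}+q^{l_3}\leq2q^{z-1}\leq q^z,$$
and Construction \ref{second} applies.

For $(n,k,\delta)=(4,2,1)$ we need $q^2+q$ codewords satisfying \eqref{insert}. There are $(q+1)^2$ of them, spanned by $(\bs x\mid\bs 0)$ and $(\bs 0\mid\bs y)$ with nonzero $\bs x,\bs y\in\F^2$.
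\end{proof}

\subsection{The case $n=2k=4\delta$}

\begin{proof}[Proof of Theorem \ref{ratio}]
Here $\max\{l_1,l_2\}=l$ and $l_3=\delta$. So Theorem \ref{main} and Corollary \ref{grmc} give $\bar A_q(4\delta,2\delta,2\delta)\geq L_q(\delta)$.

Let $\delta\geq2$. Since $\prod_{i\geq1}(1-q^{-i})\geq\frac12(1-\frac14-\frac18-\cdots)=\frac14$, we have
$$\gauss{2\delta}{\delta}=\prod_{i=1}^{\delta}\frac{q^{\delta+i}-1}{q^i-1}<4q^{\delta^2}.$$
Together with $q^\delta+1\leq\frac54q^\delta$, this yields
$$1-\frac{L_q(\delta)}{U_q(\delta)}<\frac{(q^\delta+1)\gauss{2\delta}{\delta}}{q^{2\delta(\delta+1)}}<5q^{-\delta(\delta+1)}.$$
Thus the ratio exceeds $0.99$ if $\delta=2$ and $q\geq3$. It exceeds $0.99999$ if $\delta\geq3$ and $(q,\delta)\neq(2,3)$, because then $q^{\delta(\delta+1)}\geq3^{12}$. In the remaining cases $(q,\delta)=(2,2)$ and $(2,3)$, the Gaussian coefficient is $35$ and $1395$, and the ratio is exactly $4642/4797$ and $16865174/16877657$, respectively.
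\end{proof}

\section{Concluding remarks}

The codes above are explicit, since they are obtained from Gabidulin codes by solving linear equations and pairing cosets. If existence is enough, the exponent can be raised by averaging over the cosets of an MRD code, a device used for rank-restricted codes in \cite{gy,lcf}. The following remark is not needed for any of the proofs above.

\begin{remark}\label{avg}
{\rm In Construction \ref{second}, $N-\delta k$ may be replaced by $N-2\delta^2$. Instead of a zero corner, require the last $k-\delta$ columns of $\bs D_3$ to form a matrix of rank at most $k-2\delta$. The row space of \eqref{shape} still satisfies \eqref{insert}. At least a fraction $q^{-\delta^2}$ of all $(k-\delta)\times(k-\delta)$ matrices have such a rank: fix the first $k-2\delta$ rows, and choose the other $\delta$ rows in a $(k-2\delta)$-dimensional space containing them. So at least $q^{km-2\delta^2}$ matrices $\bs D$ are admissible. One of the $q^{km-N}$ cosets of an MRD$[k\times m,\delta]_q$ code contains at least $q^{N-2\delta^2}$ of them, and every coset is a $\delta$-code.}
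\end{remark}

For example, when $(n,k,\delta)=(18,9,3)$, Theorem \ref{main} adds $2q^{24}$ codewords to the parallel construction. Construction \ref{second} adds $q^{36}$, and Remark \ref{avg} adds $q^{45}$.

\end{document}
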